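\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=2.4cm,outer=2.4cm,bottom=3.2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Newt}{Newt}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}

\title{A Kahn--Kalai theorem without the logarithm for homogeneous ideals}
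\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilbert series of a homogeneous ideal can be bounded by counting the generators of any ideal that contains it.
We prove that, in characteristic zero, this first moment bound is always sharp up to absolute constants, which depend neither on the number of variables nor on the degrees.
The case of squarefree monomial ideals says that the threshold of every increasing property is within a factor of $200$ of its expectation threshold, provided that covers may consist of arbitrary forms.
Thus the logarithm in the Kahn--Kalai conjecture, which is necessary for monomial covers, disappears.
We deduce an inverse theorem for Hilbert functions and a two-sided estimate for the Borel transform of a mixed Segre zeta function.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero and let $I$ be a homogeneous ideal of $R=\kk[x_1,\ldots,x_n]$.
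For a real number $0<q<1$, the \emph{density} of $I$ is the ratio of Hilbert series
$$
\mu_q(I)\;:=\;\frac{{\rm Hilb}_I(q)}{{\rm Hilb}_R(q)}\;=\;(1-q)^n\sum_{d\ge0}\dim_\kk(I_d)\,q^d\;\in\;[0,1].
$$
So $1-\mu_q(I)$ is the $K$-polynomial of $R/I$.
A \emph{cover} of $I$ is a finite set $\GG\subset R$ of nonzero forms such that $I\subset(\GG)$.
The principal ideal $(g)$ has density $q^{\deg(g)}$, and this gives the \emph{first moment bound}
\begin{equation}\label{eq_first_moment}
\mu_q(I)\;\le\;c_q(I)\;:=\;\inf\Big\{\sum_{g\in\GG}q^{\deg(g)}\;\Big|\;\GG\text{ is a cover of }I\Big\}.
\end{equation}

The density does not change when variables are adjoined to $R$.
It shares this feature with the Segre zeta function of Aluffi \cite{AluZeta} and the mixed Segre zeta function of Cid-Ruiz \cite{CR}, which are its intersection-theoretic counterparts.
The rationality and log-concavity theorems of \cite{AluZeta,AluLor,CR} start from the equations of the ideals and constrain these functions.
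Here we ask the inverse question: what does such a function tell us about equations?
Our first main result says that an ideal of small density is always contained in an ideal with few generators.

\begin{headthm}[Theorem \ref{thm_main}]\label{thmA}
Let $I\subset R$ be a homogeneous ideal and $0<q<1$.
If $\mu_q(I)\le 1/2$, then $I$ has a cover by forms of positive degree with at most
$$
\mu_q(I)\,\Big(\frac{100}{q}\Big)^{j}
$$
members of degree $j$, for every $j\ge1$.
Consequently, for all $I$ and $q$, we have
$$
\tfrac12\,c_{q/200}(I)\;\le\;\mu_q(I)\;\le\;c_q(I).
$$
\end{headthm}

The point is that the constants are absolute. We have not tried to optimize them.

To compare Theorem \ref{thmA} with earlier work, define the \emph{threshold} and the \emph{expectation threshold} of a nonzero proper homogeneous ideal by
$$
q_c(I):=\sup\{q\mid \mu_q(I)\le 1/2\}\qquad\text{and}\qquad q_E(I):=\sup\{q\mid c_q(I)\le 1/2\}.
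$$
Theorem \ref{thmA} yields (see Corollary \ref{cor_threshold})
\begin{equation}\label{eq_KK}
q_E(I)\;\le\;q_c(I)\;\le\;200\,q_E(I).
\end{equation}
Squarefree monomial ideals correspond to increasing families of subsets of $\{1,\ldots,n\}$.
For such an ideal, $\mu_q(I)$ is the probability that a random set, containing each element independently with probability $q$, belongs to the family.
Hence $q_c(I)$ is the usual threshold.
The usual expectation threshold $q_E^{\rm mon}(I)$ is obtained by allowing only covers that consist of monomials.
Kahn and Kalai \cite{KK} conjectured, and Park and Pham \cite{PP} proved, that
$$
q_c(I)\;\le\;K\,q_E^{\rm mon}(I)\,\log(\ell),
$$
where $K$ is an absolute constant and $\ell\ge2$ bounds the degrees of the generators of $I$.
A fractional version, proposed by Talagrand \cite{Tal}, had been proved in \cite{FKNP}, and the integral and fractional expectation thresholds have recently been shown to agree up to a constant \cite{OAI}.
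In both versions the logarithm is necessary, as the coupon collector problem and perfect matchings show.

By \eqref{eq_KK}, this loss is due entirely to the restriction to monomials: \emph{every threshold is given by a first moment bound, up to an absolute constant}.
As far as we know, this is new even for monomial ideals (see Example \ref{ex_coupon}).
Since our covers are not monomial, \eqref{eq_KK} does not recover the theorem of Park and Pham.
We note that treating relative dimensions as probabilities is an idea that also underlies the quantum Lov\'asz local lemma \cite{AKS}.

\smallskip

The proof of Theorem \ref{thmA} uses no sampling argument.
We look for a single linear differential equation, with few terms of each order, that is satisfied by all the generators of $I$.
The Taylor expansions of its coefficients then form a cover (see Proposition \ref{prop_cover}).
The idea of reading a decomposition off a local expansion at a general point comes from work on strength and partition rank \cite{Schmidt,KLP,CM,BL}.
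The main difficulty is to bound the number of terms of the equation.
This requires control of the span of the colon spaces $(J:u)_j$ of an ideal $J$ as $u$ runs over \emph{all} general linear forms, whereas Green's restriction theorem \cite{Green} concerns a single $u$.
In Theorem \ref{thm_kernels} we show that this span contributes an exponentially small amount of density.

\smallskip

Macaulay's theorem \cite{Mac} bounds the growth of Hilbert functions, and there is a structure theory for ideals whose growth is extremal or nearly so (see \cite{Gotz,ChM}).
The next result gives a coarser structure theorem, with no extremality assumption, from one value of the Hilbert function.

\begin{headthm}[Theorem \ref{thm_inverse}]\label{thmB}
Let $I\subset R$ be a homogeneous ideal, $d\ge1$ and $A=(n+d-1)/d$.
\begin{enumerate}[\rm(i)]
\item If $I$ has a cover by forms of positive degree with at most $(A/5)^j$ members of each degree $j$, then $\dim(I_d)\le\frac14\dim(R_d)$.
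\item If $\dim(I_d)\le\frac14\dim(R_d)$, then $I$ has a cover by forms of positive degree with at most $(400A)^j$ members of each degree $j$.
\end{enumerate}
\end{headthm}

Finally, we return to Segre classes.
Let $\zeta_{I_1,\ldots,I_m}(t_1,\ldots,t_m)$ be the mixed Segre zeta function of nonzero homogeneous ideals $I_1,\ldots,I_m$.
Let $G_{I_1,\ldots,I_m}(s_1,\ldots,s_m)$ be the \emph{Borel transform} of $1-\zeta_{I_1,\ldots,I_m}$, obtained by replacing each monomial $t^\alpha$ with $s^\alpha/\alpha!$.
In one variable, this transform serves as a computational device in \cite[\S7]{CR}.
We show that its values control the covers of all products of the ideals.

\begin{headthm}[Theorem \ref{thm_Segre}]\label{thmC}
Assume $\kk=\CC$.
Let $J=I_1^{k_1}\cdots I_m^{k_m}$, with integral closure $\overline J$ and multiplier ideal $\JJ(J)$.
For all $s>0$ and $q=e^{-s}$, we have
$$
\tfrac12\,c_{q/200}\big(\overline J\big)\;\le\;G_{I_1,\ldots,I_m}(k_1s,\ldots,k_ms)\;\le\;c_q\big(\JJ(J)\big).
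$$
\end{headthm}

\medskip
\noindent\textbf{Outline.}
Section \ref{sect_prelim} collects elementary facts on densities.
In Section \ref{sect_Taylor} we define the Taylor ranks of an ideal and build covers from them.
Section \ref{sect_kernels} contains the estimate on kernels of general linear forms.
These are combined in Section \ref{sect_main} to prove Theorems \ref{thmA} and \ref{thmB}.
Theorem \ref{thmC} is proved in Section \ref{sect_Segre}, and Section \ref{sect_examples} is devoted to examples.

\section{Preliminaries}\label{sect_prelim}

Unless stated otherwise, $\kk$ has characteristic zero, polynomial rings are standard graded, and $q$ is a real number with $0<q<1$.
Open subsets of $\kk$-vector spaces are taken in the Zariski topology.

\begin{chunk}[Densities of modules]
For a finitely generated graded module $N$ over a polynomial ring in $n$ variables, we set
$$
\mu_q(N):=(1-q)^n\sum_d\dim(N_d)\,q^d.
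$$
This number is nonnegative and additive on short exact sequences.
The surjection $\bigoplus_{g\in\GG}R(-\deg g)\to(\GG)$ therefore proves \eqref{eq_first_moment}, over any field.
\end{chunk}

\begin{chunk}[Random monomials]\label{chunk_random}
Let $a_1,\ldots,a_n$ be independent random variables with $\Pr(a_i=t)=(1-q)q^t$ for $t\in\NN$, and put $X_n:=a_1+\cdots+a_n$.
For any monomial order, we have
\begin{equation}\label{eq_prob}
\mu_q(I)\;=\;\Pr\big(x^a\in\ini(I)\big)\;=\;\sum_{d\ge0}\Pr(X_n=d)\,\frac{\dim(I_d)}{\dim(R_d)}.
\end{equation}
The expected value of $2^{-a_i}$ is $(1-q)/(1-q/2)\le1-q/2$.
So Markov's inequality gives
\begin{equation}\label{eq_tail}
\Pr(X_n\le t)\;\le\;2^t\,e^{-qn/2}.
\end{equation}
\end{chunk}

The following facts are standard.

\begin{lemma}\label{lem_basic}
Let $I\subset R$ be a homogeneous ideal.
\begin{enumerate}[\rm(i)]
\item If $\phi:R\to S$ is a degree-preserving $\kk$-algebra map to a polynomial ring, then $\mu_q(\phi(I)S)\le\mu_q(I)$.
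\item The ratio $\dim(I_d)/\dim(R_d)$ is nondecreasing in $d$.
In particular,
$$
\dim(I_d)\,\Pr(X_n\ge d)\;\le\;\mu_q(I)\,\dim(R_d).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $\phi$ is a sequence of quotients by linear forms followed by the adjunction of variables.
Adjoining variables does not change the density.
If $y$ is a nonzero linear form and $N=R/I$, then $\dim(N/yN)_d\ge\dim(N_d)-\dim(N_{d-1})$.
Thus the density of $N/yN$ over $R/(y)$ is at least $\mu_q(N)$, as required.

(ii) We may assume that $I$ is monomial.
Choose a monomial $x^a$ of degree $d$ uniformly, and multiply it by $x_i$ with probability $(a_i+1)/(d+n)$.
A given monomial $x^b$ of degree $d+1$ is obtained with probability $\sum_ib_i/((d+n)\dim R_d)$, which does not depend on $b$.
Since multiples of monomials of $I$ stay in $I$, the ratio is nondecreasing.
The displayed inequality now follows from \eqref{eq_prob}.
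\end{proof}

\section{Taylor ranks and the covers obtained from them}\label{sect_Taylor}

In this section, we attach to an ideal a sequence of ranks of Wronskian matrices, and we show that they bound the size of a cover.
Derivatives of higher order will be allowed to use more directions.

\begin{setup}\label{setup_Taylor}
Let $I\subset R$ be a homogeneous ideal generated in degrees at most $\ell$, and let $V:=I_0\oplus\cdots\oplus I_\ell$.
Fix integers $2\le n_0\le n_1\le\cdots\le n_\ell$.
Let $\Omega:=(\kk^n)^{n_\ell}$.
For $\omega=(v,w_1,\ldots,w_{n_\ell-1})\in\Omega$, define linear forms $\lambda^\omega_\beta\in V^*$ by the expansion
$$
f\Big(v+\sum_{i=1}^{n_\ell-1}z_iw_i\Big)\;=\;\sum_\beta\lambda_\beta^\omega(f)\,z^\beta,\qquad f\in V.
$$
For $0\le j\le\ell$, let $B_j$ be the set of exponents of the monomials of degree $j$ in $z_1,\ldots,z_{n_j-1}$.
For $-1\le j\le\ell$, put
$$
V_j(\omega):=\big\{f\in V\mid \lambda^\omega_\beta(f)=0\text{ for all }\beta\in B_{j+1}\cup\cdots\cup B_\ell\big\}.
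$$
Then $V_{-1}(\omega)\subset V_0(\omega)\subset\cdots\subset V_\ell(\omega)=V$.
Let $\Omega^\circ\subset\Omega$ be the nonempty open subset on which all these spaces have their smallest possible dimensions.
\end{setup}

\begin{definition}
The \emph{Taylor ranks} of $I$ with respect to $n_0,\ldots,n_\ell$ are the integers
$$
r_j\;:=\;\dim V_j(\omega)-\dim V_{j-1}(\omega),\qquad 0\le j\le\ell,\quad\omega\in\Omega^\circ.
$$
\end{definition}

As $B_0=\{0\}$ and $\lambda_0^\omega(f)=f(v)$, the condition $r_0=0$ says that the value of $f\in V$ at a general point is determined by the chosen derivatives of positive order.

\begin{proposition}\label{prop_cover}
Assume Setup \ref{setup_Taylor} and that $r_0=0$.
Then $I$ has a cover by forms of degrees between $1$ and $\ell$, with at most $r_1+\cdots+r_j$ members of degree $j$.
\end{proposition}
\begin{proof}
Fix $\omega=(v,w)\in\Omega^\circ$, and let $B=B_0\cup\cdots\cup B_\ell$ and $r=r_1+\cdots+r_\ell$.
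Going down from $j=\ell$ to $j=1$, choose subsets $B_j'\subset B_j$ of size $r_j$ such that the forms $\lambda_\beta^\omega$ with $\beta\in B':=B_1'\cup\cdots\cup B'_\ell$ are linearly independent.

Now replace $v$ with $v+x$, where $x=(x_1,\ldots,x_n)$ is the vector of variables.
We obtain vectors
$$
\Lambda_\beta:=\lambda_\beta^{(v+x,w)}\;\in\;V^*\otimes_\kk R,\qquad\beta\in B.
$$
Every specialization of this family has rank at most $r_0+r=r$, so its rank over $\kk(x)$ is at most $r$.
On the other hand, the vectors indexed by $B'$ have an $r\times r$ minor that does not vanish at $x=0$.
By Cramer's rule, there are power series $c_\beta\in\kk[\![x_1,\ldots,x_n]\!]$ with $\Lambda_0=\sum_{\beta\in B'}c_\beta\Lambda_\beta$.
Writing $\partial_w^\beta$ for the iterated directional derivative, this reads
\begin{equation}\label{eq_PDE}
f(v+x)\;=\;\sum_{\beta\in B'}c_\beta(x)\,\frac{(\partial_w^\beta f)(v+x)}{\beta!}\qquad\text{for all }f\in V.
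\end{equation}
Let $c_{\beta,j}\in R_j$ be the homogeneous component of $c_\beta$ of degree $j$.
Take $f\in I_d$ with $d\le\ell$, and compare the components of degree $d$ in \eqref{eq_PDE}.
On the left we get $f$.
On the right, $(\partial_w^\beta f)(v+x)$ has degree at most $d-|\beta|$, so only the $c_{\beta,j}$ with $|\beta|\le j\le d$ occur.
Hence the nonzero forms in
$$
\big\{c_{\beta,j}\mid \beta\in B',\ |\beta|\le j\le\ell\big\}
$$
are a cover of $I$, and it has the stated size.
\end{proof}

\section{Modules generated by the kernels of general linear forms}\label{sect_kernels}

An element that is killed by all general linear forms generates a module of length one.
Here we consider elements that are killed by one general linear form and that move with it.
We show that they generate a very small module, as long as their span is not too large.

\begin{setup}\label{setup_kernels}
Let $j\ge0$ and $M\ge2j+1$ be integers, and let $S=\kk[z_1,\ldots,z_{2M}]$.
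Let $N$ be a graded $S$-module generated by $N_j$.
We assume that:
\begin{enumerate}[\rm(a)]
\item $\dim(N_j)\le\dim(S_j)$;
\item for every nonempty open subset $O\subset S_1$, the kernels of the multiplication maps $u:N_j\to N_{j+1}$, for $u\in O$, span $N_j$.
\end{enumerate}
\end{setup}

\begin{theorem}\label{thm_kernels}
Assume Setup \ref{setup_kernels}.
Then
$$
\mu_q(N)\;\le\;q^j\,\dim(N_j)\,\Pr(X_M\le2j).
$$
\end{theorem}

We need two lemmas.
Let $\kk[u]=\kk[u_1,\ldots,u_{2M}]$ and $\kk[y]=\kk[y_1,\ldots,y_{2M}]$ be two new polynomial rings, and write $u\cdot z=\sum_iu_iz_i$ and $y\cdot z=\sum_iy_iz_i$.

\begin{lemma}\label{lem_section}
There is an element $h=\sum_\alpha h_\alpha u^\alpha\in N_j\otimes_\kk\kk[u]$, homogeneous in $u$, such that $(u\cdot z)\,h=0$ and the coefficients $h_\alpha$ span $N_j$.
\end{lemma}
\begin{proof}
Let $h^{(1)},\ldots,h^{(t)}$ be homogeneous generators of the kernel of the $\kk[u]$-linear map
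$$
u\cdot z\;:\;N_j\otimes_\kk\kk[u]\longrightarrow N_{j+1}\otimes_\kk\kk[u].
$$
On the open set where this matrix has its generic rank, the kernel commutes with specialization.
By condition (b), the coefficients of all the $h^{(i)}$ together span $N_j$.
Choose $b>\max_i\deg(h^{(i)})$ and set
$$
h\;=\;\sum_{i=1}^tu_1^{ib}\,u_2^{(t+1-i)b-\deg(h^{(i)})}\,h^{(i)}.
$$
The summands have the same degree and no monomial in common, so $h$ has the required properties.
\end{proof}

Consider the polarization operator $\DD=\sum_{i=1}^{2M}u_i\,\partial/\partial y_i$ on $\kk[u,y]$.
For a subspace $W\subset\kk[u]_e$ and $d\ge0$, let
$$
Z_d(W)\;:=\;\big\{F\in W\otimes_\kk\kk[y]_d\mid \DD F=0\big\}.
$$
Write $u''=(u_{M+1},\ldots,u_{2M})$ and $y''=(y_{M+1},\ldots,y_{2M})$ for the second halves of the variables.

\begin{lemma}\label{lem_polarization}
Let $T\ge0$ be an integer and suppose that $\dim(W)<\binom{M+T+1}{T+1}$.
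Let $\nu_d$ be the number of monomials in $\kk[y]_d$ of degree at most $T$ in $y''$.
Then $\dim Z_d(W)\le\nu_d\dim(W)$.
\end{lemma}
\begin{proof}
Since $\DD F$ is the derivative of $F(u,y+tu)$ at $t=0$, the operator $\DD$ commutes with the simultaneous action of ${\rm GL}_{2M}(\kk)$ on $u$ and $y$.
Thus $\dim Z_d(W)$ is constant on the orbits of this group in the Grassmannian of subspaces of $\kk[u]_e$.
It is also upper semicontinuous, because it is the dimension of the kernel of a map of vector bundles.
The generic initial space of $W$ lies in the closure of the orbit of $W$, and in characteristic zero it is strongly stable (see \cite[\S\S15.8--15.9]{Eis}).
So we may assume that $W$ is spanned by monomials, and that this set of monomials is closed under replacing a factor $u_k$ with $u_i$ for $i<k$.

Every monomial of $W$ has degree at most $T$ in $u''$.
Otherwise, we could replace $T+1$ of its factors from $u''$ with an arbitrary monomial of degree $T+1$ in $u_1,\ldots,u_{M+1}$.
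This would produce $\binom{M+T+1}{T+1}$ distinct monomials in $W$.

Let $F\in Z_d(W)$ be nonzero, and let $F_a$ be its nonzero component of highest degree $a\le T$ in $u''$.
Write $\DD=\DD'+\DD''$, where $\DD''=\sum_{i>M}u_i\,\partial/\partial y_i$.
The operator $\DD'$ preserves the degree in $u''$, while $\DD''$ raises it by one.
Hence $\DD''F_a=0$.

The operators $\DD''$ and $\sum_{i>M}y_i\,\partial/\partial u_i$ generate a locally finite action of $\mathfrak{sl}_2$ on $\kk[u,y]$.
Their commutator acts by $a-b$ on polynomials of degree $a$ in $u''$ and $b$ in $y''$.
A nonzero component of $F_a$ of degree $b$ in $y''$ is killed by $\DD''$, so it is a highest weight vector.
Its weight is therefore nonnegative, and $b\le a\le T$.

We have shown that every nonzero $F\in Z_d(W)$ has a term of degree at most $T$ in $y''$.
So discarding all other terms embeds $Z_d(W)$ in a space of dimension $\nu_d\dim(W)$.
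\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_kernels}]
Take $h$ as in Lemma \ref{lem_section}, say of degree $e$.
The space $W=\{\lambda(h)\mid\lambda\in N_j^*\}\subset\kk[u]_e$ has the same dimension as $N_j$.
Since $M\ge2j+1$, we have $(M+i)/i\ge2$ for $1\le i\le2j+1$.
By condition (a), it follows that
$$
\dim(W)\;\le\;\binom{2M+j-1}{j}\;\le\;2^j\binom{M+j}{j}\;<\;\binom{M+2j+1}{2j+1}.
$$
Thus Lemma \ref{lem_polarization} applies with $T=2j$.

For $\lambda\in N_{j+d}^*$, define
$$
F_\lambda\;:=\;\lambda\big((y\cdot z)^d\,h\big)\;\in\;W\otimes_\kk\kk[y]_d.
$$
We have $\DD F_\lambda=d\,\lambda\big((y\cdot z)^{d-1}(u\cdot z)\,h\big)=0$.
The coefficients of $F_\lambda$ are nonzero multiples of the values $\lambda(z^\gamma h_\alpha)$ with $|\gamma|=d$, and the elements $z^\gamma h_\alpha$ span $N_{j+d}$.
So $\lambda\mapsto F_\lambda$ embeds $N_{j+d}^*$ in $Z_d(W)$.
We conclude that
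\[
\mu_q(N)\;\le\;q^j\dim(N_j)\,(1-q)^{2M}\sum_{d\ge0}\nu_d\,q^d\;=\;q^j\dim(N_j)\,\Pr(X_M\le2j).\qedhere
\]
\end{proof}

\section{Sharpness of the first moment bound}\label{sect_main}

We now bound the Taylor ranks of an ideal by its density.
The number of directions used in order $j$ is taken proportional to $(j+1)/q$.

\begin{setup}\label{setup_main}
Assume Setup \ref{setup_Taylor}, with
$$
L:=\lceil15/q\rceil,\qquad M_j:=(j+1)L,\qquad n_j:=2M_j.
$$
Note that $15\le qL\le16$ and $M_j\ge2j+1$.
Let $S^{(j)}:=\kk[z_0,z_1,\ldots,z_{n_j-1}]$, and let $\pi:S^{(j+1)}\to S^{(j)}$ be the map that sends the additional variables to zero.
Set
$$
b_j:=\dim S^{(j)}_j=\binom{n_j+j-1}{j}\qquad\text{and}\qquad\epsilon_j:=\frac{q^j\,b_j\,\Pr(X_{M_j}\le2j)}{0.99}.
$$
\end{setup}

\begin{theorem}\label{thm_main}
Let $I\subset R$ be a homogeneous ideal and $0<q<1$.
\begin{enumerate}[\rm(i)]
\item If $\mu_q(I)\le1/2$, then $I$ has a cover by forms of positive degree with at most $\mu_q(I)(100/q)^j$ members of each degree $j$.
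In particular, $c_{q/200}(I)\le\mu_q(I)$.
\item In all cases, $\frac12c_{q/200}(I)\le\mu_q(I)\le c_q(I)$.
\end{enumerate}
\end{theorem}

We begin with the numerical estimates.

\begin{lemma}\label{lem_numbers}
For all $0\le j\le\ell$, we have $\Pr(X_{n_j}\ge j)\ge0.99$ and $b_j\le(90/q)^j$.
Moreover, $\sum_j\epsilon_j\le0.01$.
\end{lemma}
\begin{proof}
By \eqref{eq_tail}, $\Pr(X_{n_j}\le j)\le2^je^{-15(j+1)}<0.01$.
Since $n_j+j-1\le33(j+1)/q$ and $(j+1)^j/j!=\prod_{i=1}^j(1+1/i)^i\le e^j$, we get $b_j\le(33e/q)^j\le(90/q)^j$.

The number $(q/16)^jb_j$ is one term of the expansion of $(1-q/16)^{-n_j}$.
Hence it is at most $e^{qn_j/15}=e^{2qM_j/15}$.
Using \eqref{eq_tail} again, together with $e^{11/2}>244$, we obtain
$$
q^j\,b_j\,\Pr(X_{M_j}\le2j)\;\le\;64^j\,e^{-11qM_j/30}\;\le\;64^j\,e^{-11(j+1)/2}\;\le\;\frac{64^j}{244^{j+1}}.
$$
The sum of the right-hand side over all $j\ge0$ is $1/180$.
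\end{proof}

Next, we homogenize the truncated Taylor expansions with respect to a moving linear form.
Fix $\omega=(v,w_1,\ldots,w_{n_\ell-1})\in\Omega^\circ$.
For $a\in\kk^{n_\ell-1}$, let
$$
\omega_a\;:=\;(v,\;w_1-a_1v,\;\ldots,\;w_{n_\ell-1}-a_{n_\ell-1}v).
$$
The set $U:=\{a\mid\omega_a\in\Omega^\circ\}$ is open and contains $0$.
In each ring $S^{(j)}$, we write $u_a:=z_0+\sum_{i=1}^{n_j-1}a_iz_i$.
This notation is compatible with $\pi$.
For $a\in U$ and $0\le j\le\ell$, define
$$
\theta_j^a\;:\;V_j(\omega_a)\longrightarrow S^{(j)}_j,\qquad f\;\longmapsto\;\sum_{|\beta|\le j}\lambda_\beta^{\omega_a}(f)\;z^\beta\,u_a^{\,j-|\beta|},
$$
where $z^\beta$ runs over the monomials of degree at most $j$ in $z_1,\ldots,z_{n_j-1}$.
Let $H_j(a)$ be the image of $\theta_j^a$, and let
$$
H_j\;:=\;\sum_{a\in U}H_j(a)\;\subset\;S^{(j)}_j.
$$
Finally, let $\phi:R\to S^{(\ell)}$ be the substitution $f\mapsto f(z_0v+\sum_{i\ge1}z_iw_i)$.

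\begin{lemma}\label{lem_H}
The spaces $H_j$ have the following properties:
\begin{enumerate}[\rm(i)]
\item $r_j\le\dim(H_j)$.
\item $H_\ell\subset\phi(I)S^{(\ell)}$.
\item $u_aH_j(a)\subset\pi(H_{j+1})$ for all $a\in U$ and $0\le j<\ell$.
\item $H_j=\sum_{a\in U'}H_j(a)$ for every nonempty open subset $U'\subset U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The linear forms $u_a,z_1,\ldots,z_{n_j-1}$ are independent.
So, if $\theta_j^a(f)=0$, then $\lambda_\beta^{\omega_a}(f)=0$ for all $\beta\in B_j$.
Thus the kernel of $\theta_j^a$ lies in $V_{j-1}(\omega_a)$, and $\dim H_j(a)\ge r_j$.

(ii) We have $z_0v+\sum_iz_iw_i=u_av+\sum_iz_i(w_i-a_iv)$.
For $f\in I_d$ with $d\le\ell$, homogeneity gives
$$
\phi(f)\;=\;\sum_{|\beta|\le d}\lambda_\beta^{\omega_a}(f)\,z^\beta\,u_a^{\,d-|\beta|}.
$$
Therefore $\theta_\ell^a(f)=u_a^{\ell-d}\phi(f)$.

(iii) Let $f\in V_j(\omega_a)\subset V_{j+1}(\omega_a)$.
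Applying $\pi$ to $\theta_{j+1}^a(f)$ keeps the terms in which $z^\beta$ involves only $z_1,\ldots,z_{n_j-1}$.
Among these, the terms with $|\beta|=j+1$ vanish, because then $\beta\in B_{j+1}$.
Hence $\pi(\theta_{j+1}^a(f))=u_a\,\theta_j^a(f)$.

(iv) The spaces $V_j(\omega_a)$ are the kernels of a matrix of constant rank on $U$, so they form a vector bundle on $U$.
Composing $\theta_j^a$ with a linear form on $S^{(j)}_j$ gives a section of the dual bundle.
If this section vanishes on $U'$, then it vanishes on $U$.
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop_ranks}
Assume Setup \ref{setup_main}, and let $\sigma_j:=\mu_q(H_jS^{(j)})$.
For all $0\le j\le\ell$, we have
$$
\sigma_j\;\le\;\frac{\mu_q(I)}{0.99}\qquad\text{and}\qquad r_j\;\le\;\frac{\mu_q(I)}{0.99^2}\Big(\frac{90}{q}\Big)^j.
$$
\end{proposition}
\begin{proof}
By Lemma \ref{lem_basic}(ii) and Lemma \ref{lem_numbers},
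\begin{equation}\label{eq_dim_H}
\dim(H_j)\;\le\;\sigma_j\,b_j/0.99.
\end{equation}
Fix $j<\ell$, and consider the ideal $J=\pi(H_{j+1})S^{(j)}$ and the module $N=(H_jS^{(j)}+J)/J$.
Lemma \ref{lem_basic}(i) gives $\mu_q(J)\le\sigma_{j+1}$, and so $\sigma_j\le\sigma_{j+1}+\mu_q(N)$.

We check that $N$ satisfies Setup \ref{setup_kernels} with $M=M_j$.
As $J$ is generated in degree $j+1$, we have $N_j=H_j\subset S^{(j)}_j$, which gives (a).
Let $O\subset S^{(j)}_1$ be a nonempty open subset.
It contains a form whose coefficient of $z_0$ is some $\gamma\neq0$.
Then $U'=\{a\in U\mid\gamma u_a\in O\}$ is nonempty and open.
For $a\in U'$, the form $\gamma u_a$ kills $H_j(a)\subset N_j$ by Lemma \ref{lem_H}(iii).
These subspaces span $N_j$ by Lemma \ref{lem_H}(iv), which gives (b).

Theorem \ref{thm_kernels} and \eqref{eq_dim_H} now yield $\mu_q(N)\le\epsilon_j\sigma_j$.
Therefore
$$
(1-\epsilon_j)\,\sigma_j\;\le\;\sigma_{j+1}.
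$$
We also have $\sigma_\ell\le\mu_q(I)$ by Lemma \ref{lem_H}(ii) and Lemma \ref{lem_basic}(i).
Since $\prod_i(1-\epsilon_i)\ge1-\sum_i\epsilon_i\ge0.99$, the first inequality follows.
The second follows from the first, Lemma \ref{lem_H}(i), \eqref{eq_dim_H} and Lemma \ref{lem_numbers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(i) By Proposition \ref{prop_ranks}, $\sigma_0<1$.
As $H_0$ consists of constants, this forces $H_0=0$, and so $r_0=0$.
Proposition \ref{prop_cover} provides a cover by forms of positive degree whose number of members of degree $j\ge1$ is at most
$$
\frac{\mu_q(I)}{0.99^2}\sum_{i=1}^j\Big(\frac{90}{q}\Big)^i\;\le\;\frac{\mu_q(I)}{0.99^2}\cdot\frac{90}{89}\Big(\frac{90}{q}\Big)^j\;\le\;\mu_q(I)\Big(\frac{100}{q}\Big)^j.
$$
This cover shows that $c_{q/200}(I)\le\mu_q(I)\sum_{j\ge1}2^{-j}=\mu_q(I)$.

(ii) The upper bound is \eqref{eq_first_moment}.
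The lower bound follows from (i) when $\mu_q(I)\le1/2$, and from the cover $\{1\}$ otherwise.
\end{proof}

\begin{corollary}[Kahn--Kalai without the logarithm]\label{cor_threshold}
Every nonzero proper homogeneous ideal $I\subset R$ satisfies $q_E(I)\le q_c(I)\le200\,q_E(I)$.
\end{corollary}
\begin{proof}
If $c_q(I)\le1/2$, then $\mu_q(I)\le1/2$ by \eqref{eq_first_moment}.
If $\mu_q(I)\le1/2$, then $c_{q/200}(I)\le1/2$ by Theorem \ref{thm_main}(i).
\end{proof}

Another consequence is that the existence of a small cover depends only on the Hilbert function, up to absolute constants.

\begin{corollary}\label{cor_compare}
Let $I\subset R$ be a homogeneous ideal, and let $J$ be a homogeneous ideal in a polynomial ring in $n$ variables over any field.
If $\dim(I_d)\le\dim(J_d)$ for all $d$, then $c_{q/200}(I)\le2\,c_q(J)$.
\end{corollary}
\begin{proof}
We have $c_{q/200}(I)\le2\mu_q(I)\le2\mu_q(J)\le2c_q(J)$.
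\end{proof}

For instance, $J$ can be an initial ideal of $I$, the extension of $I$ to a larger field, or the general member of a flat family that specializes to $I$.
So small covers lift along Gr\"obner degenerations, descend along field extensions, and pass to limits, with a loss that does not depend on the degrees.
The analogous questions on field extensions and limits for the strength of a form are studied in \cite{BDLZ}.

\begin{theorem}[Inverse theorem for Hilbert functions]\label{thm_inverse}
Let $I\subset R$ be a homogeneous ideal, $d\ge1$ and $A=(n+d-1)/d$.
\begin{enumerate}[\rm(i)]
\item If $I$ has a cover by forms of positive degree with at most $(A/5)^j$ members of each degree $j$, then $\dim(I_d)\le\frac14\dim(R_d)$.
\item If $\dim(I_d)\le\frac14\dim(R_d)$, then $I$ has a cover by forms of positive degree with at most $(400A)^j$ members of each degree $j$.
\end{enumerate}
\end{theorem}
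\begin{proof}
(i) For $1\le i\le d$, we have $\dim(R_{i-1})/\dim(R_i)=i/(n+i-1)\le1/A$.
Hence
$$
\dim(I_d)\;\le\;\sum_{j=1}^d(A/5)^j\dim(R_{d-j})\;\le\;\dim(R_d)\sum_{j\ge1}5^{-j}\;=\;\tfrac14\dim(R_d).
$$

(ii) Let $q=1/(4A)$.
The expected value of $X_n$ is
$$
\frac{nq}{1-q}\;=\;\frac{nd}{4n+3d-4}\;\le\;\frac{d+1}{4},
$$
so $\Pr(X_n\ge d+1)\le1/4$.
By \eqref{eq_prob} and Lemma \ref{lem_basic}(ii), we get $\mu_q(I)\le1/4+1/4$.
Now apply Theorem \ref{thm_main}(i).
\end{proof}

\section{First moment bounds for mixed Segre zeta functions}\label{sect_Segre}

In this section, we compare mixed Segre zeta functions with densities, and we transfer Theorem \ref{thm_main} to them.

\begin{setup}\label{setup_Segre}
Let $\kk=\CC$ and let $I_1,\ldots,I_m\subset R$ be nonzero homogeneous ideals.
For $N\ge n$, extend them to the homogeneous coordinate ring of $\PP^N$ and blow up their product.
Let $E_i$ be the Cartier divisor defined by $I_i$ on the blow-up, and let $H$ be the pull-back of the hyperplane class.
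By the blow-up formula and the existence result of \cite[\S3, \S5]{CR}, for $|\alpha|\le N$ the intersection number
$$
e_\alpha\;=\;(-E_1)^{\alpha_1}\cdots(-E_m)^{\alpha_m}\,H^{N-|\alpha|}
$$
is independent of $N$, and $1-\zeta_{I_1,\ldots,I_m}(t_1,\ldots,t_m)=\sum_\alpha e_\alpha t^\alpha$.
This series is rational \cite[Theorem A]{CR}, so
$$
G_{I_1,\ldots,I_m}(s_1,\ldots,s_m)\;:=\;\sum_{\alpha\in\NN^m}e_\alpha\,\frac{s^\alpha}{\alpha!}
$$
is an entire function of exponential type.
Fix $k_1,\ldots,k_m\in\NN$ and let $J=I_1^{k_1}\cdots I_m^{k_m}$.
\end{setup}

The ideal $J$ defines the divisor $\sum_ik_iE_i$.
The projection formula and the multinomial theorem give
\begin{equation}\label{eq_mixed}
G_J(s)\;=\;G_{I_1,\ldots,I_m}(k_1s,\ldots,k_ms),
\end{equation}
which is a form of the mixed formula in \cite[\S5]{CR}.

Fix the reverse lexicographic order, and let $\Newt(-)$ denote the Newton polyhedron of a monomial ideal.
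Let $\Delta(J)\subset\RR^n_{\ge0}$ be the closed convex hull of the union of the polyhedra $\frac1k\Newt(\ini(J^k))$, $k\ge1$.
Aluffi \cite[Theorem 1.2]{AluNO} proved that, for $t>0$,
\begin{equation}\label{eq_Aluffi}
1-\zeta_J(t)\;=\;\int_{\Delta(J)}\frac{n!\,t^n}{(1+|a|t)^{n+1}}\,da,\qquad\text{where }|a|=a_1+\cdots+a_n.
\end{equation}
Let $\xi=(\xi_1,\ldots,\xi_n)$ be a vector of independent exponential random variables of mean one.

\begin{lemma}\label{lem_Borel}
For all $s>0$, we have $G_J(s)=\Pr\big(\xi/s\in\Delta(J)\big)$.
\end{lemma}
\begin{proof}
The right-hand side equals $\Gamma(s):=s^n\int_{\Delta(J)}e^{-s|a|}\,da$.
By \eqref{eq_Aluffi} and Fubini's theorem,
$$
1-\zeta_J(t)\;=\;\int_0^\infty e^{-y}\,\Gamma(ty)\,dy.
$$
For small $t>0$, termwise integration gives the same identity with $G_J$ in place of $\Gamma$.
Both functions are continuous on $(0,\infty)$, so they agree by the uniqueness theorem for Laplace transforms.
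\end{proof}

\begin{proposition}\label{prop_sandwich}
For all $s>0$ and $q=e^{-s}$, we have $\mu_q(\overline J)\le G_J(s)\le\mu_q(\JJ(J))$.
\end{proposition}
\begin{proof}
The random vector $a=\lfloor\xi/s\rfloor$ has the distribution of \S\ref{chunk_random}.
If $x^a\in\ini(\overline J)$, then $\xi/s\in\Delta(\overline J)$.
Since $\zeta_J=\zeta_{\overline J}$ (see \cite[\S5]{CR}), the first inequality follows from \eqref{eq_prob} and Lemma \ref{lem_Borel}, applied to $\overline J$.

For the second inequality, we use the standard inclusion
\begin{equation}\label{eq_multiplier}
\JJ\big(\ini(\mathfrak a)^c\big)\;\subset\;\ini\big(\JJ(\mathfrak a^c)\big)
\end{equation}
for a nonzero ideal $\mathfrak a$ and $c>0$, whose proof we recall.
Choose a weight vector that computes the initial ideals of both $\mathfrak a$ and $\mathfrak b=\JJ(\mathfrak a^c)$, and let $\widetilde{\mathfrak a},\widetilde{\mathfrak b}\subset R[\tau]$ be the corresponding Gr\"obner families.
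They are simultaneously trivial over $\tau\ne0$, so $\JJ(\widetilde{\mathfrak a}^{\,c})$ and $\widetilde{\mathfrak b}$ agree after inverting $\tau$.
As $\widetilde{\mathfrak b}$ is saturated with respect to $\tau$, it contains $\JJ(\widetilde{\mathfrak a}^{\,c})$.
The restriction theorem \cite[\S9.5.A]{Laz} says that $\JJ(\ini(\mathfrak a)^c)$ is contained in the restriction of $\JJ(\widetilde{\mathfrak a}^{\,c})$ to $\tau=0$.
This proves \eqref{eq_multiplier}.

Suppose that $\xi/s\in\Delta(J)$.
Then $a+(1,\ldots,1)$ is an interior point of $\Delta(J)$.
The polyhedra $\frac1k\Newt(\ini(J^k))$ increase with $k$ under divisibility, so it is an interior point of one of them.
By Howald's theorem \cite{How}, this means that $x^a\in\JJ(\ini(J^k)^{1/k})$.
Then \eqref{eq_multiplier} gives $x^a\in\ini(\JJ(J))$.
We conclude by \eqref{eq_prob} and Lemma \ref{lem_Borel}.
\end{proof}

\begin{theorem}\label{thm_Segre}
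Assume Setup \ref{setup_Segre}.
Let $s>0$, $q=e^{-s}$ and $\eta=G_{I_1,\ldots,I_m}(k_1s,\ldots,k_ms)$.
Then
$$
\tfrac12\,c_{q/200}\big(\overline J\big)\;\le\;\eta\;\le\;c_q\big(\JJ(J)\big).
$$
If $\eta\le1/2$, then $\overline J$ has a cover by forms of positive degree with at most $\eta\,(100e^s)^j$ members of each degree $j$.
\end{theorem}
\begin{proof}
Combine \eqref{eq_mixed}, Proposition \ref{prop_sandwich} and Theorem \ref{thm_main}.
\end{proof}

\section{Examples and computations}\label{sect_examples}

The first example shows that forms other than monomials are indispensable in Theorem \ref{thm_main}, even for a monomial ideal.

\begin{example}[The coupon collector]\label{ex_coupon}
Let $\ell\ge2$, let $R=\kk[x_{ik}\mid1\le i,k\le\ell]$, and let
$$
I\;=\;\prod_{i=1}^\ell\,(x_{i1},\ldots,x_{i\ell}).
$$
A monomial of degree $j$ divides at most $\ell^{\ell-j}$ of the $\ell^\ell$ minimal generators of $I$.
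So every monomial cover $\GG$ satisfies $\sum_{g\in\GG}\ell^{-\deg(g)}\ge1$.
Thus $q_E^{\rm mon}(I)\le1/\ell$, and a cover by nonconstant monomials has at least $(\ell/2)^j$ members in some degree $j$.

On the other hand, $\mu_q(I)=(1-(1-q)^\ell)^\ell$.
For $q=\log(\ell)/(2\ell)$, we have $(1-q)^\ell\ge e^{-2q\ell}=1/\ell$, and hence $\mu_q(I)\le1/e$.
By Theorem \ref{thm_main}, $I$ is contained in a proper ideal with at most
$$
\Big(\frac{200\,\ell}{\log\ell}\Big)^j
$$
generators of each degree $j$.
The same cover works for the ideal of perfect matchings of the complete bipartite graph $K_{\ell,\ell}$, since that ideal is contained in $I$.
\end{example}

Next we illustrate Proposition \ref{prop_sandwich} with a pair of ideals considered in \cite[\S7]{CR}.

\begin{example}
Let $I_1=(x_1^2)$, $I_2=(x_2^2,x_3^3)$ and $J=I_1I_2$.
The formula of \cite[\S7]{CR} for complete intersections in disjoint variables gives
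$$
G_{I_1,I_2}(s_1,s_2)\;=\;e^{-2s_1}\big(3e^{-2s_2}-2e^{-3s_2}\big).
$$
So $G_J(s)=3q^4-2q^5$, where $q=e^{-s}$.
Here $\overline J=x_1^2\,(x_2^2,\,x_2x_3^2,\,x_3^3)$ and $\JJ(J)=x_1^2\,(x_2,x_3)$.
Their densities are $q^4+2q^5-2q^6$ and $2q^3-q^4$, respectively.
Therefore
$$
G_J(s)-\mu_q(\overline J)\;=\;2q^4(1-q)^2\qquad\text{and}\qquad\mu_q(\JJ(J))-G_J(s)\;=\;2q^3(1-q)^2.
$$
\end{example}

The last example explains why our method needs characteristic zero.

\begin{example}
Let $\kk$ be an infinite field of characteristic $p>0$.
Take $\ell=p$, let $n_0,\ldots,n_\ell$ be as in Setup \ref{setup_main}, and let $I=(x_1^p,\ldots,x_n^p)$ with $n=n_\ell$.
For $f\in V=I_p$, we have
$$
f\Big(v+\sum_iz_iw_i\Big)\;=\;f(v)+\sum_iz_i^p\,f(w_i).
$$
When $v,w_1,\ldots,w_{n-1}$ is a basis of $\kk^n$, the $n$ evaluations that appear here are linearly independent on $V$.
Hence $r_0=1$.
However, $\mu_q(I)\le nq^p\le32(p+1)q^{p-1}$ tends to zero with $q$.
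So Proposition \ref{prop_ranks} fails in positive characteristic.
This ideal is not a counterexample to Theorem \ref{thm_main}, and we do not know whether that theorem holds over every field.
\end{example}

\end{document}
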